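\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Posterior consistency and rates\\ without tail conditions on the hyperprior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frequentist guarantees for hierarchical priors usually require that complex
models receive exponentially small prior weight. We show that this requirement
can be dropped for priors that average out at fine scales, unless the data
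distribution equals the prior's mean. For binary regression with a random
Voronoi partition, in any dimension and with any unbounded distribution $\nu$
for the number of cells, the posterior is consistent at every measurable
regression function other than the constant $1/2$. Previously this was known for
step functions of one covariate (Coram and Lalley). We also decide the
exceptional case: for uniform design and $\nu(1)>0$, consistency at $1/2$ holds
if and only if $\nu[m,\infty)=o(m^{-1/4})$. For stationary Gaussian priors we
prove consistency under every hyperprior on the length scales, with the same
exception in classification and none in regression with known normal noise. The
adaptive rates of van der Vaart and van Zanten are obtained for the ordinary
posterior under half-Cauchy, log-normal and other heavy-tailed hyperpriors.
\end{abstract}

\section{Introduction and main result}

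A non-parametric prior typically involves a hyperparameter that sets its
resolution, such as a number of cells or an inverse length scale. It is often
claimed that Bayes' rule guards against overfitting by itself, so that the
distribution of this hyperparameter hardly matters. Asymptotic theory offers
little support for the claim, because the standard theorems
\cite{BSW99,GGV00} assume that the hyperprior already penalizes high resolution
severely. This paper asks what happens without that assumption.

\subsection{Introduction}

Schwartz's condition of positive prior mass in Kullback-Leibler neighbourhoods
\cite{Schwartz65} does not by itself give Hellinger consistency \cite{BSW99}.
Diaconis and Freedman \cite{DF93} studied binary regression with a hierarchy of
fixed, nested partitions. They found consistency for all weights on the
hierarchy, except at one constant regression function, where the answer depends
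on how fast the weights decay. For random partitions the problem is harder, since
the cells can adapt to the noise. The following result covers one covariate.

\begin{theorem}[Coram and Lalley \cite{CL06}]\label{thm:CL}
Let $X_i$ be uniform on $[0,1]$ and $\PP(Y_i=1|X_i)=f_0(X_i)$. Let the prior draw
$m$ from a distribution of infinite support, and then a step function with $m$
independent uniform jump locations and independent uniform values. If $f_0$ is
measurable and not almost everywhere equal to $1/2$, the posterior is
$L^1$-consistent in probability.
\end{theorem}

The proof rests on a large deviation analysis of step functions on the line, and
gives no information at $f_0=1/2$. For several covariates, Coram \cite{Coram02}
proposed the following prior. Write $I=[0,1]^d$.

\begin{example}[Voronoi prior]\label{ex:vor}
Draw $m\geq1$ from $\nu$. Draw independent seeds $s_1,\ldots,s_m$, uniform on
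$I$, and independent marks $U_1,\ldots,U_m$, uniform on $[0,1]$. Let $T_j$ be the
set of points of $I$ whose nearest seed is $s_j$, and put $f=U_j$ on $T_j$.
\end{example}

To our knowledge it has remained open whether this prior is consistent for
arbitrary $\nu$, and what happens at $1/2$. The same difficulty affects Gaussian
process priors, where consistency \cite{GR06} and rates are proved under upper
bounds on the tail of the inverse length scale.

\begin{theorem}[van der Vaart and van Zanten \cite{vdVvZ09}]\label{thm:vv}
Let $W$ be the centred Gaussian field with covariance $e^{-|s-t|^2}$ and let
$A^d$ be an independent Gamma variable. In binary regression with logistic link
and prior $x\mapsto W(Ax)$ for the logit, the posterior contracts at rate
\begin{equation}\label{eq:vvrate}
  n^{-\beta/(2\beta+d)}(\log n)^{(d+1)(4\beta+d)/(4\beta+2d)}
\end{equation}
whenever the true logit lies in $C^\beta(I)$, for any $\beta>0$.
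\end{theorem}

\begin{example}\label{ex:heavy}
The proof of theorem~\ref{thm:vv} uses $\PP(A>a)\leq e^{-ca^d}$ for large $a$.
This fails if the length scale $1/A$ is half-Cauchy or log-normal. For $d\geq2$
it also fails if $1/A$ is inverse-Gamma. All three are common choices in practice.
\end{example}

Two ways around tail conditions are known. Raising the likelihood to a power
below one makes prior mass near the truth sufficient \cite{WH01,BPY19}, and
heavy-tailed length scales are analysed mainly in this way in \cite{CR24}. This
changes the posterior. Alternatively, one shows that certain hyperparameters give
little prior mass to metric balls around the truth \cite{Castillo08,RS17}. This
requires tests against the complements of those balls, and so a restricted range
or a light tail for the hyperparameter. We consider the ordinary posterior and
the whole range.

\subsection{Main result}

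Let $O_1,O_2,\ldots$ be i.i.d.\ from $P_0$, in a dominated model, and write
$H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. The prior $\Pi$ draws $\lambda$ from a
hyperprior $\nu$ and then $P$ from $\Pi_\lambda$. Denote the posterior by
$\Pi_n$. To each $\lambda$ we attach a number $D(\lambda)\geq1$, which plays the
role of a number of cells. We use two conditions, neither of which involves $\nu$.

\begin{itemize}
\item[(A)] There is a distribution $\bar P$ such that for every event $E$ and
$t>0$ there are $c,C>0$ with
\[
  \Pi_\lambda\bigl(P:P(E)>\bar P(E)+t\bigr)\leq Ce^{-cD(\lambda)}
  \quad\text{for all }\lambda.
\]
\item[(B)] There are $C>0$ and $\varphi:(0,1)\to[1,\infty)$ with the following
property. For all $\ep\in(0,1)$, $r\geq1$ and $u\geq0$, some union $\mathcal F$ of
at most $\exp\{C(r\varphi(\ep)+u)\}$ closed Hellinger balls of radius $\ep$
satisfies $\Pi_\lambda(\mathcal F^c)\leq e^{-u}$ whenever $D(\lambda)\leq r$.
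\end{itemize}

The \emph{Kullback-Leibler condition} requires
$\Pi(P:P_0\log(p_0/p)<\ep)>0$ for all $\ep>0$. For $\ep_n\to0$ with
$n\ep_n^2\to\infty$, the \emph{prior mass condition} is
\begin{equation}\label{eq:mass}
  \Pi\bigl(P:P_0\log(p_0/p)\leq\ep_n^2,\ P_0\log^2(p_0/p)\leq\ep_n^2\bigr)
  \geq e^{-n\ep_n^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume (A), (B) and $P_0\neq\bar P$. Let $\nu$ be any hyperprior.
\begin{itemize}
\item[(i)] Under the Kullback-Leibler condition, $\Pi_n(H(P,P_0)>t)\to0$ almost
surely, for every $t>0$.
\item[(ii)] Under (\ref{eq:mass}),
$\Pi_n\bigl(H(P,P_0)>M\ep_n\sqrt{\varphi(\ep_n)}\bigr)\to0$ in probability, for
large enough $M$.
\end{itemize}
\end{theorem}

In the applications $O_i=(X_i,Y_i)$, where $X_i$ has a distribution $\mu$ on $I$
with bounded Lebesgue density. The first application answers both questions about
example~\ref{ex:vor}.

\begin{theorem}\label{thm:vor}
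Consider binary regression with the Voronoi prior, in any dimension.
\begin{itemize}
\item[(i)] If $\nu$ has infinite support, the posterior is almost surely
$L^1(\mu)$-consistent at every measurable $f_0:I\to[0,1]$ with
$\mu(f_0\neq\half)>0$.
\item[(ii)] Let $\mu$ be uniform, $f_0\equiv\half$ and $\nu(1)>0$. The posterior
is $L^1$-consistent in probability if and only if
\begin{equation}\label{eq:threshold}
  \nu[m,\infty)=o(m^{-1/4})\quad\text{as }m\to\infty.
\end{equation}
\end{itemize}
\end{theorem}

For the second, let $W$ be a centred stationary Gaussian field on $\RR^d$, with
continuous paths and a covariance function $k\not\equiv0$ such that, for some
$C,\gamma>0$,
\begin{equation}\label{eq:cov}
  |k(t)|\leq C\prod_{j=1}^d(1+|t_j|)^{-2},\qquad k(0)-k(t)\leq C|t|^\gamma.
\end{equation}
The squared exponential and all Mat\'ern covariances qualify. For
$a\in(0,\infty)^d$, put $W^a(x)=W(a_1x_1,\ldots,a_dx_d)$. The prior draws $a$ from
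$\nu$ and sets $w=W^a$.

\begin{theorem}\label{thm:gp}
For every $\nu$ on $(0,\infty)^d$, the posterior is almost surely Hellinger
consistent,
\begin{itemize}
\item[(i)] in binary regression with $f=\Psi(w)$ and $\Psi$ the logistic or probit
link, at every measurable $f_0:I\to[0,1]$ with $\mu(f_0\neq\half)>0$;
\item[(ii)] in regression $Y=w(X)+e$, with independent $N(0,\sigma^2)$ errors of
known variance, at every $w_0\in L^2(\mu)$.
\end{itemize}
\end{theorem}

The method comes from Kleijn and Zhao \cite{KZ}. They cover the alternative by
sets whose convex hulls are separated from $P_0$, and bound the posterior mass of
each set by a power of its prior mass times the $n$-th power of a Hellinger
transform. The sets need not be small: their support boundary example uses four
sets, each containing an entire nuisance space. Here a single half-space plays
that role. By (A), it contains all but exponentially little of every
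high-resolution prior, however large the entropy of that prior may be. In effect
the data supply the factor $e^{-cD(\lambda)}$ that earlier theorems demand of
$\nu$.

Section~\ref{sec:cons} develops this argument. Sections~\ref{sec:vor} and
\ref{sec:gp} verify (A) and (B) for the two priors, section~\ref{sec:rates} derives
rates, and section~\ref{sec:disc} gives examples and limitations. Quoted results
are collected in appendix~\ref{app:facts} and proofs in appendix~\ref{app:proofs}.

\subsection*{Two notes on notation}
The letters $c,C$ denote positive constants that may change between occurrences.
They never depend on $n$ or on the hyperparameter, and $|J|$ is the volume of a
set $J$. Secondly, total variation distance is at most $H$. In binary regression
this gives
$\|f-f'\|_{L^1(\mu)}\leq H(P_f,P_{f'})\leq(2\|f-f'\|_{L^1(\mu)})^{1/2}$,
so Hellinger and $L^1(\mu)$-consistency coincide.

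\section{Posterior consistency}\label{sec:cons}

For a measurable set $V$ of pairs $(\lambda,P)$, define
\[
  N_n(V)=\int_V\prod_{i=1}^n\frac{p}{p_0}(O_i)\,d\Pi .
\]
Then $\Pi_n(V)=N_n(V)/N_n$, where $N_n$ is the integral over the whole space.
Lower bounds for $N_n$ are standard, so we concentrate on the numerator. Note that
$V\mapsto\EE_0\sqrt{N_n(V)}$ is subadditive and bounded by $\sqrt{\Pi(V)}$.

The first lemma is known. It is the factorization behind theorem~4.3 of
\cite{KZ} (see also \cite{KvdV06}), in the sequential form of Walker
\cite{Walker04}.

\begin{lemma}\label{lem:convex}
Let $\mathcal C$ be a closed Hellinger ball or a half-space $\{P:P(E)\leq s\}$,
with $H(P,P_0)\geq t$ for all $P\in\mathcal C$. If $P\in\mathcal C$ throughout $V$,
then $\EE_0\sqrt{N_n(V)}\leq\sqrt{\Pi(V)}\,e^{-nt^2/2}$.
\end{lemma}

Applied to one half-space, it removes the tail of the hyperprior.

\begin{lemma}\label{lem:high}
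Assume (A) and $P_0\neq\bar P$. There are $c,C>0$, not depending on $\nu$, such
that $\EE_0\sqrt{N_n(D>r)}\leq Ce^{-c\min(r,n)}$ for all $r,n\geq1$.
\end{lemma}

Applied to balls, it deals with the remaining hyperparameters.

\begin{lemma}\label{lem:low}
Assume (B). For every $P_0$, and all $\ep\in(0,1)$, $t\geq4\ep$, $r\geq1$ and
$u\geq0$,
\[
  \EE_0\sqrt{N_n\bigl(D\leq r,\ H(P,P_0)>t\bigr)}
  \leq e^{-u/2}+\exp\{C(r\varphi(\ep)+u)-nt^2/8\}.
\]
\end{lemma}

For fixed $t$, the two bounds are exponentially small together when $r$ is a small
multiple of $n$. It is therefore essential that the entropy in (B) is linear in
$r$. A bound of order $r\log r$ would leave the range between $n/\log n$ and $n$
uncovered.

\section{Voronoi priors}\label{sec:vor}

Here $\lambda=m$, $D(m)=m$ and $\bar P=P_{1/2}$.

\subsection{The geometry of random cells}

Condition (A) holds because most of the volume lies in small cells.

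\begin{lemma}\label{lem:cells}
For every $t\in(0,1)$ there is a $C$ such that, with $\Pi_m$-probability at least
$1-e^{-tm/2}$, the seeds determine a set $J\subset I$ with $|J|\geq1-t$ and
$|T_j\cap J|\leq C/m$ for all $j$.
\end{lemma}

Condition (B) is more delicate. Seeds that border a large empty region generate
long, thin cells, and must be specified to high precision. An empty region costs
only $e^{-O(m)}$ in prior probability, so it cannot simply be excluded. We let the
precision vary from seed to seed.

Dilate $I$ by $q=\lceil m^{1/d}\rceil$ and divide $qI$ into $G=q^d$ unit cubes, so
that $m\leq G\leq2^dm$. Put $b=\sqrt d$. Let $z_j$ be the centre of the cube
containing $s_j$, let $Z=\{z_1,\ldots,z_m\}$, and let $\Delta(x)$ be the distance
from $x$ to $Z$. In these coordinates, define for $z\in Z$
\[
  R_Z(z)=1\vee\sup\{|x-z|:x\in qI,\ |x-z|\leq\Delta(x)+3b\},
\]
and put $R_j=R_Z(z_j)$ and $\rho_j=1\wedge\min_{i\neq j}|s_i-s_j|$. Thus $R_j$
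bounds the range over which seed $j$ competes with other seeds.

\begin{lemma}\label{lem:moments}
Under $\Pi_m$, $\ \EE\prod_j\rho_j^{-1/4}\leq C^m$ and
$\EE\prod_jR_j^{1/2}\leq C^m$, where $C$ depends only on $d$.
\end{lemma}

\begin{proposition}\label{prop:vor}
The Voronoi prior satisfies (A), and (B) with $\varphi(\ep)=\log(e/\ep)$. If $\nu$
has infinite support, the Kullback-Leibler condition holds at every measurable
$f_0$.
\end{proposition}

Theorem~\ref{thm:vor}(i) follows from this proposition and
theorem~\ref{thm:main}.

\subsection{The constant function}

In this subsection $\mu$ is uniform and $f_0\equiv\half$. As in \cite{DF93}, a very
fine partition predicts fair coin tosses and so competes with the true model. For
$m\gg n^2$ the observations fall in separate cells and the integrated likelihood
ratio is close to one. For $m=1$ it is of order $n^{-1/2}$. This comparison
suggests (\ref{eq:threshold}). The following two lemmas control all other values
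of $m$.

\begin{lemma}\label{lem:pairs}
Fix $\delta>0$. For all $n\geq2$ and $l$ with $2^l>\delta n$ there is a test
$\phi_l$ such that
\[
  P_0^n\phi_l+\int P_f^n(1-\phi_l)\,d\Pi_m(f)\leq C2^l/n^2
  \quad\text{for }2^{l-1}<m\leq2^l .
\]
\end{lemma}

\begin{lemma}\label{lem:near}
Let $B=\{f:\|f-\half\|_1\leq1/16\}$. Then $\Pi_m(B)\leq Ce^{-cm}$, and
$\sqrt n\,N_n(B)$ is bounded in probability for every $\nu$.
\end{lemma}

\section{Gaussian priors}\label{sec:gp}

Let $Y$ given $X=x$ have distribution $Q_{w(x)}$, where
\begin{equation}\label{eq:lip}
  H(Q_z,Q_{z'})\leq L|z-z'|\quad\text{for all }z,z'\in\RR .
\end{equation}
The three families in theorem~\ref{thm:gp} satisfy (\ref{eq:lip}), because their
Fisher information is bounded. Put $D(a)=\prod_j\lceil a_j\rceil$ and
$\varphi_0(\ep)=-\log\PP(\sup_I|W|\leq\ep)$.

\begin{proposition}\label{prop:gp}
Under (\ref{eq:cov}) and (\ref{eq:lip}), condition (A) holds with
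$\bar P=\mu\otimes\EE Q_{W(0)}$, and (B) holds with
$\varphi(\ep)=\varphi_0(\ep/(4L))+\log(e/\ep)$. Moreover, every $W^a$ has full
support in $C(I)$.
\end{proposition}

In binary regression $\bar P=P_{1/2}$, by symmetry of the link. With normal errors,
$\bar P$ has conditional variance $\sigma^2+k(0)$ and lies outside the model. This
is why theorem~\ref{thm:gp}(ii) has no exception.

\section{Posterior rates of convergence}\label{sec:rates}

By theorem~\ref{thm:main}(ii), a rate requires only a \emph{lower} bound on the
hyperprior.

\begin{corollary}\label{cor:gp}
Let $k(t)=e^{-|t|^2}$, in either model of theorem~\ref{thm:gp}, and let
$P_0\neq\bar P$.
\begin{itemize}
\item[(i)] For every $\nu$ on $(0,\infty)^d$, condition (\ref{eq:mass}) implies
Hellinger contraction at rate $\ep_n(\log n)^{(d+1)/2}$.
\item[(ii)] Suppose that $a_1=\cdots=a_d=A$ and
$\PP(a\leq A\leq2a)\geq e^{-Ca^d}$ for large $a$. If $P_0$ corresponds to
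$w_0\in C^\beta(I)$, $\beta>0$, the posterior contracts at rate (\ref{eq:vvrate}).
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:vor}
For the Voronoi prior, suppose that $\nu[m,2m]\geq e^{-Cm}$ for large $m$. Let
$f_0:I\to(0,1)$ be H\"older of order $\beta\in(0,1]$, with $\mu(f_0\neq\half)>0$.
Then the posterior contracts in Hellinger distance at rate
$n^{-\beta/(2\beta+d)}(\log n)^{(4\beta+d)/(4\beta+2d)}$.
\end{corollary}

\section{Some examples, conclusions and discussion}\label{sec:disc}

\subsection{Some examples}

\begin{example}
All hyperpriors in example~\ref{ex:heavy} satisfy the lower bound in
corollary~\ref{cor:gp}(ii). At every $P_0\neq\bar P$ they attain the rate of
theorem~\ref{thm:vv}, with the same logarithmic factor. Part (i) of the corollary
also covers a separate length scale for each covariate, for instance with
independent horseshoe priors.
\end{example}

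\begin{example}
Take the Voronoi prior with $\nu(m)\propto m^{-s}$, $s>1$, and uniform design. For
$s>5/4$ the posterior is consistent at every measurable regression function. For
$s\leq5/4$ it is inconsistent at exactly one, the constant $1/2$. The critical
exponent does not depend on the dimension.
\end{example}

\subsection{Conclusions and discussion}

For the priors considered here, Bayes' rule does guard against overfitting. A
high-resolution prior can reproduce even one large-scale departure from its mean
only at a cost exponential in its number of cells. The protection fails only when
the truth has no such departure.

The results have limits. The constants in lemma~\ref{lem:high} depend on $P_0$, so
the rates are not claimed uniformly near $\bar P$. The amplitude of the Gaussian
field is fixed, and we have not determined the analogue of (\ref{eq:threshold}) for
Gaussian classification. Density estimation with an exponential link is not
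covered by proposition~\ref{prop:gp}.

\appendix

\section{Some results used in the proofs}\label{app:facts}

\begin{itemize}
\item[(F1)] Under the Kullback-Leibler condition, $e^{cn}N_n\to\infty$ almost
surely for every $c>0$ \cite{Schwartz65}. Under (\ref{eq:mass}),
$P_0^n(N_n<e^{-3n\ep_n^2})\to0$ \cite[lemma~8.1]{GGV00}.
\item[(F2)] Let $W$ be a centred Gaussian element of a separable Hilbert space,
whose covariance operator has norm $s^2$. If $F$ is $\Lambda$-Lipschitz, then
$\PP(F(W)>\EE F(W)+t)\leq\exp\{-t^2/(2\Lambda^2s^2)\}$. This is the Gaussian
concentration inequality \cite{Borell75}.
\item[(F3)] Let $W$ be a centred Gaussian element of a separable Banach space with
unit ball $\mathbb B$, and let its reproducing kernel space $\HH$ have unit ball
$\HH_1$. Every centred ball has positive probability. If
$\PP(\|W\|\leq\ep)\geq e^{-v}$, then for $h\in\HH$ and $u\geq0$,
\[
  \PP(\|W-h\|\leq\ep)\geq e^{-v-\|h\|_{\HH}^2/2},\qquad
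  \PP\bigl(W\notin(\sqrt{2v}+\sqrt{2u})\HH_1+\ep\mathbb B\bigr)\leq e^{-u}.
\]
These follow from the Cameron-Martin formula and Borell's inequality
\cite{Borell75,vdVvZ08}.
\item[(F4)] For a centred Gaussian measure and closed symmetric convex sets, the
measure of an intersection is at least the product of the measures \cite{Royen14}.
\item[(F5)] Let $k(t)=e^{-|t|^2}$ and consider $W(a\,\cdot)$ in $C(I)$, for scalar
$a\geq1$. For $\ep$ below a constant,
$-\log\PP(\|W(a\,\cdot)\|_\infty\leq\ep)\leq Ca^d\log^{d+1}(a/\ep)$. If
$w_0\in C^\beta(I)$, then for large $a$ the reproducing kernel space contains an
$h$ with $\|h-w_0\|_\infty\leq Ca^{-\beta}$ and $\|h\|_{\HH}^2\leq Ca^d$
\cite[lemmas~4.3 and~4.6]{vdVvZ09}.
\end{itemize}

We also need a special case of an inequality of Kneser \cite{Kneser51}. For finite
$S\subset\RR^d$, let $S_t$ be the set of points within distance $t$ of $S$. Then
\begin{equation}\label{eq:kneser}
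  |S_{t'}|\leq(t'/t)^d|S_t|\quad\text{for }0<t\leq t'.
\end{equation}
Indeed, the Voronoi cell of $y\in S$ is convex. Contraction towards $y$ by the
factor $t/t'$ maps the part of $S_{t'}$ in that cell into the part of $S_t$ in the
same cell.

\section{Proofs}\label{app:proofs}

\subsection{Proofs for section~\ref{sec:cons}}

\begin{proof}[Proof of lemma~\ref{lem:convex}]
The set $\mathcal C$ is closed under mixing, since $H^2$ is convex in each
argument. If $N_{i-1}(V)>0$, then $N_i(V)/N_{i-1}(V)=(\hat p/p_0)(O_i)$. Here
$\hat P$ is the mean of the posterior given $O_1,\ldots,O_{i-1}$, conditioned on
$V$, so $\hat P\in\mathcal C$. The conditional expectation of the square root of
this ratio is $\int\sqrt{\hat pp_0}\leq1-t^2/2$. If $N_{i-1}(V)=0$, then
$N_i(V)=0$. Iterate, starting from $N_0(V)=\Pi(V)$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:high}]
Choose $E$ with $2t:=P_0(E)-\bar P(E)>0$, and let
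$\mathcal C=\{P:P(E)\leq\bar P(E)+t\}$. On $\mathcal C$ we have $H(P,P_0)\geq t$. By
(A), $\Pi(D>r,\,P\notin\mathcal C)\leq Ce^{-cr}$. Subadditivity and
lemma~\ref{lem:convex} give the bound $e^{-nt^2/2}+\sqrt Ce^{-cr/2}$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:low}]
Take $\mathcal F$ from (B). The set $\{D\leq r,\,P\notin\mathcal F\}$ has prior mass
at most $e^{-u}$. Each ball of $\mathcal F$ that meets $\{H(P,P_0)>t\}$ lies at
distance at least $t-2\ep\geq t/2$ from $P_0$. Apply lemma~\ref{lem:convex} to each
such ball and add the bounds.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Put $V=\{H(P,P_0)>t\}$. For (i), take $\ep=t/4$ and $r=u=\delta n$, with $\delta$ so
small that $C\delta(\varphi(\ep)+1)\leq t^2/16$. Lemmas~\ref{lem:high} and
\ref{lem:low} give $\EE_0\sqrt{N_n(V)}\leq Ce^{-cn}$. By Markov's inequality and the
Borel-Cantelli lemma, $N_n(V)\leq e^{-cn}$ eventually, almost surely. Now use (F1).

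For (ii), take $\ep=\ep_n$, $r=u=Kn\ep_n^2$ and $t=M\ep_n\sqrt{\varphi(\ep_n)}$, with
$M\geq4$. For large $n$ the two lemmas give
\[
  \EE_0\sqrt{N_n(V)}\leq Ce^{-cKn\ep_n^2}+e^{-Kn\ep_n^2/2}
   +\exp\{(2CK-M^2/8)\,n\ep_n^2\varphi(\ep_n)\}.
\]
Choose $K$ and then $M$ so large that this is $O(e^{-3n\ep_n^2})$. Then
$N_n(V)\leq e^{-4n\ep_n^2}$ with probability tending to one, and (F1) applies.
\end{proof}

\subsection{Proofs for section~\ref{sec:vor}}

\begin{proof}[Proof of lemma~\ref{lem:cells}]
If $m<2/t$, take $J=I$. Otherwise divide $I$ into $g^d$ equal cubes, with
$g=\lfloor(tm/2)^{1/d}\rfloor$, and let $J$ be the union of those that contain a
seed. A fixed union of cubes of volume above $t$ is empty with probability at most
$e^{-tm}$. There are at most $2^{tm/2}$ unions, which gives the probability bound.
Every point of $J$ is within $\sqrt d/g$ of its nearest seed, so
$|T_j\cap J|\leq(2\sqrt d/g)^d\leq C/m$.
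\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:moments}]
Define $\rho_j^-$ and $\rho_j^+$ like $\rho_j$, using only indices $i<j$ and $i>j$
respectively. Then $\rho_j\geq\rho_j^-\rho_j^+$. By the Cauchy-Schwarz inequality
and symmetry, $\EE\prod_j\rho_j^{-1/4}\leq\EE\prod_j(\rho_j^-)^{-1/2}$. For $v<1$,
\[
  \PP(\rho_j^-\leq v\,|\,s_1,\ldots,s_{j-1})\leq m(2v)^d/G\leq2^dv .
\]
Hence each factor has bounded conditional expectation, which proves the first claim.

For the second, we show that for every non-empty set $Z$ of centres,
\begin{equation}\label{eq:layer}
  \#\{z\in Z:R_Z(z)>R\}\leq CG/R\quad\text{for }R\geq8b .
\end{equation}
We may assume that $R\leq bq$, as the set is empty otherwise. If $R_Z(z)>R$, there
is an $x\in qI$ with $R<|x-z|\leq\Delta(x)+3b$. Let $y$ be the point of the segment
from $z$ to $x$ with $|y-z|=R$. Then $y\in qI$ and
$\Delta(y)\geq\Delta(x)-|x-y|\geq R-3b$. Choose one such $y$ for each $z$ counted in
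(\ref{eq:layer}), and let $S$ be the resulting finite set.

Each counted $z$ is at distance between $R-3b$ and $R$ from $S$, so its unit cube
lies in $S_{R+b}\setminus S_{R-4b}$. Also $|S_{R-4b}|\leq(q+2R)^d\leq CG$. By
(\ref{eq:kneser}), the difference has volume at most $CG/R$. This proves
(\ref{eq:layer}).

Integrating (\ref{eq:layer}) gives $\sum_{z\in Z}R_Z(z)^{1/2}\leq CG$. The $z_j$ are
independent and uniform on the $G$ centres. Summing over the possible values of $Z$,
\[
  \EE\prod_jR_j^{1/2}\leq\sum_Z\Bigl(\frac1G\sum_{z\in Z}R_Z(z)^{1/2}\Bigr)^m
  \leq2^GC^m .
\]
Since $G\leq2^dm$, the second claim follows.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:vor}]
\emph{Condition (A).} For every event $E$ there is a bounded function $\psi$ with
$P_f(E)-\bar P(E)=\int_I\psi(f-\half)\,dx$. Apply lemma~\ref{lem:cells} with a
parameter so small that $I\setminus J$ contributes at most $t/2$. The integral over
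$J$ equals $\sum_jv_j(U_j-\half)$, where the $v_j$ depend only on the seeds and
$|v_j|\leq C/m$. By Hoeffding's inequality it exceeds $t/2$ with probability at most
$e^{-cm}$.

\emph{Condition (B).} We work in $qI$. Let $\theta\in(0,1)$ and put
\[
  \tau_j=\frac{\theta\rho_j^2}{20bR_j},\qquad \ell_j=\lceil\log_2(b/\tau_j)\rceil .
\]
Move $s_j$ to the centre of the dyadic cube of side $2^{-\ell_j}$ that contains it,
a displacement of at most $\tau_j$. Round each mark to one of $\lceil1/\theta\rceil$
values, with error at most $\theta$. Call the resulting function $f'$.

We claim that the nearest seed is unchanged at every point $x$ of the shrunken cell
$s_i+(1-\theta)(T_i-s_i)$. It suffices to prove, for $j\neq i$, that
\begin{equation}\label{eq:gap}
  |x-s_j|-|x-s_i|>\tau_i+\tau_j .
\end{equation}
We have $|x-s_i|\leq\Delta(x)+b/2$. Hence $|x-z_i|\leq\Delta(x)+b$, and so
$\Delta(x)\leq|x-z_i|\leq R_i$. If $|x-z_j|>\Delta(x)+3b$, the left side of
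(\ref{eq:gap}) exceeds $2b$ and the inequality holds.

Otherwise $\Delta(x)\leq|x-z_j|\leq R_j$, and therefore
\[
  |x-s_i|+|x-s_j|\leq2\Delta(x)+4b\leq6b\min(R_i,R_j).
\]
The function $y\mapsto|y-s_j|^2-|y-s_i|^2$ is affine, is non-negative on $T_i$, and
equals $|s_i-s_j|^2$ at $s_i$. At $x$ it is thus at least $\theta|s_i-s_j|^2$.
Dividing the two bounds shows that the left side of (\ref{eq:gap}) is at least
$\frac{\theta}{6b}\max(\rho_i^2/R_i,\rho_j^2/R_j)$. This proves the claim.

The shrunken cells fill a fraction $(1-\theta)^d\geq1-d\theta$ of the volume. Since
$\mu$ has a bounded density, $H^2(P_f,P_{f'})\leq C\theta$. Take $\theta=c\ep^2$, so
that $H(P_f,P_{f'})\leq\ep$.

Next, $2^{\ell_j}\leq40b^2R_j/(\theta\rho_j^2)$. Lemma~\ref{lem:moments} and the
Cauchy-Schwarz inequality give $\EE\,2^{\sum_j\ell_j/16}\leq(C/\theta)^m$. By Markov's
inequality there is an integer $\ell\leq C(r\log(e/\ep)+u)$ with
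$\Pi_m(\sum_j\ell_j>\ell)\leq e^{-u}$ for all $m\leq r$.

It remains to count the functions $f'$ with $\sum_j\ell_j\leq\ell$. There are at most
$2^{m+G}$ choices for the numbers of seeds in the unit cubes. List the seeds cube by
cube. There are then at most $2^{\ell+m}$ choices for $(\ell_j)$, at most $2^{d\ell}$
for the dyadic cubes, and $\lceil1/\theta\rceil^m$ for the marks. Summed over
$m\leq r$, the product is at most $\exp\{C(r\log(e/\ep)+u)\}$. The balls of radius
$\ep$ around these $P_{f'}$ form $\mathcal F$.

\emph{Kullback-Leibler condition.} Truncate $f_0$ to $[\eta,1-\eta]$ and approximate
the result in $L^1(\mu)$. This gives continuous functions $g:I\to(0,1)$ with
$P_0\log(p_0/p_g)$ arbitrarily small, and the divergence is continuous at $g$ for the
uniform norm. Fix $h>0$. For every large $m$ there is positive probability that the
seeds are $h$-dense in $I$ and that $|U_j-g(s_j)|<h$ for all $j$. For small $h$ this
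makes $\|f-g\|_\infty$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:pairs}]
By lemma~\ref{lem:moments} and Markov's inequality there is a constant $\kappa>0$
such that, with probability at least $1-e^{-m}$, at least half of the seeds have
$\rho_j\geq\kappa$. For such a seed, $T_j$ contains all points of $I$ within
$\kappa/(2q)$ of $s_j$, in the original coordinates.

Divide $I$ into $G_l=\lceil K2^{l/d}\rceil^d$ equal cubes, where $K$ is a constant
larger than $4b/\kappa$. Since $q\leq2\cdot2^{l/d}$, the cube containing such a seed
lies inside its cell. Let $\Xi(f)$ be the average, over all cubes, of the squared
mean of $2f-1$ on the cube. Then
\[
  \Xi(f)\geq G_l^{-1}\sum_j(2U_j-1)^2\,1\{\rho_j\geq\kappa\}.
\]
As $G_l\asymp m$, Hoeffding's inequality gives a constant $\xi>0$ with
$\Pi_m(\Xi<\xi)\leq Ce^{-cm}$.

Consider the statistic
\[
  S=\sum_{i<j}(2Y_i-1)(2Y_j-1)\,1\{X_i\text{ and }X_j\text{ lie in the same cube}\}.
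\]
Under $P_f^n$ its mean is $\binom n2\Xi(f)/G_l$. Each summand has second moment
$1/G_l$, and two summands sharing one index have covariance at most $1/G_l^2$. So the
variance is at most $n^2/G_l+n^3/G_l^2$.

Let $\phi_l$ reject when $S>\binom n2\xi/(2G_l)$. By Chebyshev's inequality, the error
probability is at most $C(G_l/n^2+1/n)$, both at $f_0$ and at every $f$ with
$\Xi(f)\geq\xi$. Because $2^l>\delta n$, this quantity and $Ce^{-cm}$ are both at most
$C2^l/n^2$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:near}]
Let $j_*$ index a cell of largest volume, and let $B'$ be the event
$\sum_{j\neq j_*}|T_j|\,|U_j-\half|\leq1/16$. Then $B\subset B'$. Apply
lemma~\ref{lem:cells} with $t=1/4$. For large $m$, on the event of that lemma, the
weights $|T_j\cap J|$, $j\neq j_*$, are at most $C/m$ and sum to at least $1/2$. Since
$\EE|U_j-\half|=1/4$, Hoeffding's inequality gives $\Pi_m(B')\leq Ce^{-cm}$.

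Under $P_f^n$, the sum $Y_+=\sum_iY_i$ is binomial with success probability $\int f$.
Condition on the seeds and on all marks except $U_{j_*}$. This determines whether $B'$
occurs. It leaves $\int f$ uniform on an interval of length at least $1/m$. The
integral of a binomial probability over its parameter is $1/(n+1)$, so each value of
$Y_+$ has conditional probability at most $m/(n+1)$.

For $M\geq1$ and $E=\{|Y_+-n/2|\leq M\sqrt n\}$ it follows that
\[
  \EE_0[N_n(B)1_E]=\int_BP_f^n(E)\,d\Pi
  \leq\frac{CM}{\sqrt n}\sum_m\nu(m)\,me^{-cm}\leq\frac{CM}{\sqrt n}.
\]
Finally, $P_0^n(E^c)\leq1/(4M^2)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:vor}(ii)]
\emph{Sufficiency.} The term $m=1$ gives, for all data,
\[
  N_n\geq\nu(1)\,2^n\Big/\Bigl[(n+1)\binom n{Y_+}\Bigr]\geq cn^{-1/2}.
\]
So we must show that $N_n(V)=o_P(n^{-1/2})$ for $V=\{H(P,P_0)>t\}$. By
lemma~\ref{lem:low}, for small $\delta$ the contribution of $m\leq\delta n$ is
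exponentially small in probability. For fixed $K\geq1$, the contribution of $m>n^2/K$
has expectation at most $\nu(n^2/K,\infty)=o(n^{-1/2})$.

For the remaining $m$, let $E$ be the event that no test $\phi_l$ with
$\delta n<2^l\leq2n^2/K$ rejects. By lemma~\ref{lem:pairs}, $P_0^n(E^c)\leq C/K$ and
\[
  \EE_0\bigl[N_n(\delta n<m\leq n^2/K)\,1_E\bigr]
  \leq\frac C{n^2}\sum_{m\leq n^2}m\,\nu(m)
  \leq\frac C{n^2}\sum_{m\leq n^2}\nu[m,\infty)=o(n^{-1/2}).
\]
Let $n\to\infty$ and then $K\to\infty$.

\emph{Necessity.} Let $\zeta(x)$ be the distance from $x$ to the nearest seed. Then
$\PP(\zeta(x)>s)\leq e^{-cms^d}$ for $x\in I$, so $\EE\zeta(x)^d\leq C/m$. If $X_1$ and
$X_2$ share a cell, then $|X_1-X_2|\leq2\max(\zeta(X_1),\zeta(X_2))$. This has
probability at most $C/m$. Hence $X_1,\ldots,X_n$ lie in distinct cells except with
probability $Cn^2/m$, taken jointly over design and seeds.

When the cells are distinct, the likelihood ratio integrates over the marks to exactly
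one. By Markov's inequality we can therefore fix $K$ such that, for every $n$, with
probability at least $7/8$,
\[
  N_n(m\geq Kn^2)\geq\half\,\nu[Kn^2,\infty).
\]
If (\ref{eq:threshold}) fails, the right side is at least $cn^{-1/2}$ along a
subsequence of $n$. By lemma~\ref{lem:near},
$\EE_0N_n(B\cap\{m\geq Kn^2\})\leq Ce^{-cn^2}$, and $N_n(B)\leq Cn^{-1/2}$ with
probability at least $7/8$. Along the subsequence, with probability at least $1/2$, we
thus have $N_n(B^c)\geq cN_n(B)$. Then $\Pi_n(B^c)\geq c/(1+c)$, so the posterior is
inconsistent.
\end{proof}

\subsection{Proofs for section~\ref{sec:gp}}

\begin{proof}[Proof of proposition~\ref{prop:gp}]
\emph{Condition (A).} For an event $E$ with sections $E_x$, put
$F(w)=P_w(E)=\int Q_{w(x)}(E_x)\,d\mu(x)$. By (\ref{eq:lip}) and boundedness of the
density of $\mu$, the function $F$ is Lipschitz on $L^2(I)$. By stationarity,
$\EE F(W^a)=\bar P(E)$. By Schur's test and (\ref{eq:cov}), the covariance operator of
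$W^a$ on $L^2(I)$ has norm at most
\[
  C\sup_{x\in I}\prod_j\int_0^1(1+a_j|x_j-y|)^{-2}\,dy
  \leq C\prod_j\min(1,2/a_j)\leq C/D(a).
\]
Now (F2) gives (A).

\emph{Condition (B).} We adapt the construction of \cite{vdVvZ08}. Put
$\eta=\ep/(4L)$ and $v=r\varphi_0(\eta)$. If $D(a)\leq r$, the vector
$(q_j)=(\lceil a_j\rceil)$ takes one of at most $r^d$ values. Fix one, and regard $W$
as a continuous function on $\prod_j[0,q_j]$. This box consists of at most $r$ unit
cubes, so (F4) and stationarity give $\PP(\|W\|_\infty\leq\eta)\geq e^{-v}$.

Let $M=\sqrt{2v}+\sqrt{2u}$. By (F3), $W\in M\HH_1+\eta\mathbb B$ except with
probability $e^{-u}$. Let $h_1,\ldots,h_N$ be a maximal subset of $M\HH_1$ with mutual
uniform distances above $2\eta$. The balls $h_i+\eta\mathbb B$ are disjoint, so (F3)
also gives $\log N\leq v+M^2/2$.

By the reproducing property and (\ref{eq:cov}),
$|h_i(s)-h_i(t)|\leq CM|s-t|^{\gamma/2}$. Hence there is a grid in
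$\prod_j[q_j-1,q_j]$, with at most $(C(1+M)/\ep)^C$ points, such that replacing $a$ by
the nearest grid point $a'$ changes $h_i(a_1x_1,\ldots,a_dx_d)$ by at most $\eta$.

Except with probability $e^{-u}$, the function $W^a$ is therefore uniformly within
$4\eta$ of some function $h_i(a'_1x_1,\ldots,a'_dx_d)$. By (\ref{eq:lip}) the
corresponding Hellinger distance is at most $\ep$. The logarithm of the number of these
functions is at most
\[
  d\log r+v+M^2/2+C\log(C(1+M)/\ep)\leq C(r\varphi(\ep)+u).
\]

\emph{Support.} Since $k$ is integrable and non-zero, it has a continuous spectral
density that is positive on an open set. Suppose that a finite signed measure on $I$
annihilates $W^a$ almost surely. Its Fourier transform then vanishes on an open set.
The transform is analytic, so the measure is zero. The support of a centred Gaussian
measure is a closed subspace, and by the Hahn-Banach theorem it equals $C(I)$.
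\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:gp}]
In both cases $P_0\neq\bar P$, and (A) and (B) hold. In case (i), take continuous
$g:I\to(0,1)$ as in the proof of proposition~\ref{prop:vor}. Every $W^a$ charges all
uniform neighbourhoods of $\Psi^{-1}(g)$, which gives the Kullback-Leibler condition.
In case (ii) the divergence is $\|w-w_0\|_{L^2(\mu)}^2/(2\sigma^2)$, and $C(I)$ is
dense in $L^2(\mu)$. Apply theorem~\ref{thm:main}(i).
\end{proof}

\subsection{Proofs for section~\ref{sec:rates}}

\begin{proof}[Proof of corollary~\ref{cor:gp}]
By (F5), $\varphi(\ep_n)\leq C\log^{d+1}n$, so theorem~\ref{thm:main}(ii) gives (i).
For (ii), let $a_n=(n/\log^{d+1}n)^{1/(2\beta+d)}$. By (F3) and (F5), for
$a\in[a_n,2a_n]$,
\[
  \PP\bigl(\|W(a\,\cdot)-w_0\|_\infty\leq Ca_n^{-\beta}\bigr)
  \geq\exp(-Ca_n^d\log^{d+1}n)=\exp(-Cna_n^{-2\beta}).
\]
The hyperprior gives this range of $a$ mass at least $e^{-Ca_n^d}$. As $w_0$ is
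bounded, both moments in (\ref{eq:mass}) are at most $C\|w-w_0\|_\infty^2$ when this
norm is at most one. So (\ref{eq:mass}) holds with $\ep_n$ a large multiple of
$a_n^{-\beta}$, and (i) gives (\ref{eq:vvrate}).
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:vor}]
Let $m_n=\lceil(n/\log n)^{d/(2\beta+d)}\rceil$ and $m\in[m_n,2m_n]$. Divide $I$ into
$\lfloor m_n^{1/d}\rfloor^d$ equal cubes. With probability at least $e^{-Cm_n\log n}$,
every cube contains a seed and $|U_j-f_0(s_j)|\leq m_n^{-\beta/d}$ for all $j$. In that
case $\|f-f_0\|_\infty\leq Cm_n^{-\beta/d}$. Since $f_0$ is bounded away from $0$ and
$1$, condition (\ref{eq:mass}) holds with $\ep_n$ a large multiple of
$(\log n/n)^{\beta/(2\beta+d)}$. Apply theorem~\ref{thm:main}(ii) with
$\varphi(\ep)=\log(e/\ep)$.
\end{proof}

\end{document}
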